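# Conditional Independence Is Testable Almost Everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without assumptions, no test of conditional independence is both valid and consistent. Shah and Peters proved this for uniform level, and Sutherland for pointwise level. Valid tests have therefore relied on discreteness, smoothness, shape constraints, or knowledge of a conditional law.

We show that the obstruction has measure zero. Let $(X,Z)$ have any law with $Z\in[0,1)^d$, and let the law of $Y$ given $Z$ be any measurable function of $AZ+b$. We give one explicit test that is consistent against every alternative and has asymptotic level exactly $\alpha$ for Lebesgue-almost every $(A,b)$. It detects dependence at the rate $n^{-1/2}$ in every dimension, with no smoothness or density assumptions. Variants have finite-sample level outside a set of arbitrarily small measure, or make only finitely many errors.

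As consequences, nonparametric causal discovery under faithfulness is consistent for almost all mechanisms, and the partially linear model admits nearly efficient root-$n$ estimation with a merely measurable nuisance. Genericity of $b$ alone does not suffice, and measure cannot be replaced by Baire category.

## 1 Introduction

Given i.i.d. copies of $(X,Y,Z)$, we want to decide whether
$$H_0: X\perp\!\!\!\perp Y\mid Z .$$
Hypotheses of this form underlie variable selection, graphical modelling and causal discovery (Spirtes et al., 2000).

A *test* is a measurable function $\psi_n$ of $n$ observations with values in $[0,1]$, and $P^n\psi_n$ is its rejection probability under $P$. We call conditionally independent laws *nulls* and all other laws *alternatives*. A sequence $(\psi_n)$ has

- *uniformly asymptotic level* $\alpha$ if $\limsup_n\sup_P P^n\psi_n\le\alpha$, where $P$ ranges over the nulls;
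- *pointwise asymptotic level* $\alpha$ if $\limsup_nP^n\psi_n\le\alpha$ for each null $P$.

It is *pointwise consistent* if $Q^n\psi_n\to1$ for each alternative $Q$.

### 1.1 Uniform and pointwise level

Neither notion of level is compatible with consistency.

**Theorem 1.1** (Shah and Peters, 2020; Sutherland, 2026, Corollary 3.2). *Consider the laws of Euclidean $(X,Y,Z)$ with a Lebesgue density on a cube. If $(\psi_n)$ has uniformly asymptotic level $\alpha$, then $\limsup_nQ^n\psi_n\le\alpha$ for every alternative $Q$. If $(\psi_n)$ is pointwise consistent, then $\limsup_nP_*^n\psi_n=1$ for some null $P_*$.*

Sutherland also shows that $P_*$ can have a uniformly continuous conditional law, and that such nulls are Baire-generic in a suitable compact family.

Positive results exclude these nulls by restricting the conditional laws. One of them may be known (Candès et al., 2018), smooth (Neykov et al., 2021; Kim et al., 2022; Boeken et al., 2026), monotone (Hore et al., 2025), or estimable at a given rate (Shah and Peters, 2020). Smoothness comes with a curse of dimensionality. Root-$n$ inference on the underlying bilinear functionals requires the two Hölder exponents to sum to at least $d/2$ (Robins et al., 2009).

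The hard nulls are rough, but they also have a second feature: the conditional laws of $X$ and $Y$ oscillate *in step*, at arbitrarily fine scales of $Z$. We show that the difficulty comes from this alignment, and that alignment is exceptional.

### 1.2 Level almost everywhere

Let $X$ and $Y$ take values in standard Borel spaces $\mathcal X$ and $\mathcal Y$, and let $Z$ take values in $\mathcal Z=[0,1)^d$. Take any law $\rho$ of $(X,Z)$, any $r\ge1$, and any Markov kernel $\kappa$ from $\mathbb R^r$ to $\mathcal Y$. For $\theta=(A,b)\in\mathbb R^{r\times d}\times\mathbb R^r$, write $\theta z=Az+b$ and
$$P_\theta(dx,dy,dz)=\rho(dx,dz)\,\kappa(dy\mid \theta z).$$
We call $(P_\theta)$ an *affine family*.

Each $P_\theta$ is a null, and every null belongs to an affine family, with $r=d$ and $\theta=(I,0)$. Varying $\theta$ smooths nothing: for invertible $A$, the kernel $\kappa(\cdot\mid\theta z)$ is exactly as rough as $\kappa$.

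**Theorem 1.2.** *For each $\alpha\in(0,1)$ there is a test sequence $(\psi_n)$, depending only on $\alpha$ and the sample space, such that*

(i) *$Q^n\psi_n\to1$ for every alternative $Q$.*

*Moreover, in every affine family, Lebesgue-almost every $\theta$ has both of the following properties.*

(ii) *$P_\theta^n\psi_n\to\alpha$.*

(iii) *Let $Q\ne P_\theta$ have the same $(X,Z)$ and $(Y,Z)$ marginals as $P_\theta$, and let $Q_n=(1-\delta_n)P_\theta+\delta_nQ$ with $\delta_n\in[0,1]$ and $\sqrt n\,\delta_n\to\infty$. Then $Q_n^n\psi_n\to1$.*

The rate in (iii) is optimal. If $dQ/dP_\theta$ is bounded and $\sqrt n\,\delta_n\to0$, then $\chi^2(Q_n,P_\theta)=o(1/n)$, so no test separates the two laws.

The test knows nothing about $\rho$, $\kappa$, $r$ or $\theta$. It treats $X$ and $Y$ symmetrically, so either mechanism may be the generic one. Part (ii) holds almost surely under any prior that gives $\theta$ a density conditionally on $(\rho,\kappa)$. This covers index models with arbitrary links, and neural networks with arbitrary measurable activations, when their first-layer weights are drawn from a density.

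There are also finite-sample and almost-sure versions. Let $\Theta_R=\{(A,b):\|A\|_F\le R,\ |b|\le R\}$.

**Theorem 1.3.**

(i) *For all $\alpha,\delta,R>0$ and $r\ge1$, there is a pointwise consistent test sequence such that, in every affine family with this $r$,*
$$\operatorname{Leb}\Big\{\theta\in\Theta_R:\ \sup_{n\ge1}P_\theta^n\psi_n>\alpha\Big\}\le\delta .$$

(ii) *There is a deterministic test sequence that almost surely makes only finitely many errors under every alternative, and under $P_\theta$ for almost every $\theta$ in every affine family.*

Györfi and Walk (2012) claimed a test with finitely many errors under *all* laws, which Theorem 1.1 rules out. By (ii), such a test exists almost everywhere.

Faithfulness is usually defended on the grounds that it fails only for a null set of parameters (Meek, 1995; Spirtes et al., 2000). Genericity of the same kind supplies the tests that causal discovery needs.

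**Corollary 1.4.** *There is an estimator $\hat G_n$ of a directed acyclic graph on variables $W_1,\dots,W_p\in[0,1)$ with the following property. Take any such graph $G$ and any kernels $\kappa_i$. Let $P_\theta$ be the Bayesian network in which $W_i$ given its parents has law $\kappa_i(\cdot\mid\theta_iW_{\mathrm{pa}(i)})$. For almost every $\theta=(\theta_i)$ at which $P_\theta$ is faithful to $G$, almost surely $\hat G_n$ is eventually Markov equivalent to $G$.*

The method also applies to estimation. In the partially linear model, root-$n$ rates are impossible over unrestricted nuisances (Ritov and Bickel, 1990). They are nevertheless attainable almost everywhere.

**Corollary 1.5.** *Let $X$ be real and bounded, with $\nu=\mathbb E\operatorname{Var}(X\mid Z)>0$. Let $Y=\beta X+g(\theta Z)+\varepsilon$, where $g$ is bounded and Borel, and $\varepsilon$ is independent of $(X,Z)$ with mean zero and variance $\omega^2\in(0,\infty)$. For each $\gamma>0$ there is an estimator $\hat\beta_n$, depending only on $\gamma$ and $d$, such that for almost every $\theta$,*
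$$(\hat\beta_n-\beta)/s_n\Rightarrow N(0,1)$$
*for random $s_n$ satisfying $ns_n^2\le(1+\gamma)\,\omega^2/\nu+o_P(1)$.*

Here $\omega^2/\nu$ is the semiparametric efficiency bound under Gaussian errors (Chamberlain, 1992).

Finally, two natural strengthenings of Theorem 1.2 are false for every test.

**Theorem 1.6.** *Let $d=r=1$ and $\mathcal X=\mathcal Y=\{-1,1\}$, and let $(\psi_n)$ be pointwise consistent.*

(i) *In some affine family, $\limsup_nP_{(1,b)}^n\psi_n=1$ for almost every $b$.*

(ii) *In some affine family, $\limsup_nP_\theta^n\psi_n=1$ for a dense $G_\delta$ set of $\theta$.*

The idea behind the positive results is as follows. Local regression on small blocks of observations removes confounding at frequencies below about $n^{1/d}$. The remaining bias is an inner product between the high-frequency parts of the two mechanisms. Averaging over $b$ makes different frequencies orthogonal. Averaging over $A$ spreads a frequency of size $\lambda$ over a region of volume $\lambda^d$. The mean squared bias is therefore of order $(n^{1/d})^{-d}=1/n$, whatever $d$ is. The main work is to prove this for an arbitrary law of $Z$, with a bound that is summable over scales.

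These results have two limitations. First, they certify no individual null. Alignment can be real, for instance when $X$ and $Y$ respond to the same very rough feature of $Z$. Second, although the rate does not depend on $d$, our block size grows exponentially with $d$.

### 1.3 Earlier work

The belief that distinct mechanisms are not tuned to each other is the principle of independent mechanisms (Janzing and Schölkopf, 2010). Besserve et al. (2018) formalize it by generic group transformations, mainly to infer causal direction. Perturbing a worst-case instance is the idea of smoothed analysis (Spielman and Teng, 2004).

It is known that independent priors on two nuisance functions make their inner product small. This is usually presented as a defect of such priors (Robins and Ritov, 1997; Ritov et al., 2014; Linero, 2021). Datta and Stein (2025) estimate a slope under a Gaussian random field confounder by local differencing, given conditions on the covariances. We are not aware of an earlier almost-everywhere level guarantee for arbitrary measurable mechanisms.

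Our statistic combines higher-order differencing (Yatchew, 1997; Brown et al., 2016) with a Hilbert-space residual covariance, as in Zhang et al. (2011). Chen et al. (2026) also use data-dependent bins of fixed size. Their level bounds add up the magnitudes of the within-bin discrepancies, whereas ours uses cancellation between bins. Averaging a Fourier transform over a family of maps is a standard device in projection theorems (Mattila, 2015).

*Paper outline.* Section 2 defines the test and shows that it detects every alternative. Section 3 proves the central bias estimate. Section 4 deduces Theorems 1.2 and 1.3, and Section 5 proves Theorem 1.6. The two corollaries are proved in the appendices.

## 2 Setup and the test

Let $D=\binom{2d}{d}$ be the dimension of the space of polynomials of degree at most $d$ on $\mathbb R^d$. Fix an integer $k>D$, so that $k\ge3$. Constants $C$ may depend on $d,k,r,R$, but never on $n$, $\rho$ or $\kappa$.

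*Ordering.* Let $\mathcal D_l$ be the partition of $\mathcal Z$ into half-open dyadic cubes of side $2^{-l}$. Let $M:\mathcal Z\to[0,1)$ interleave the binary digits of the $d$ coordinates, using expansions that do not end in all ones. Then $M$ is injective and Borel. The cubes of $\mathcal D_l$ are the preimages under $M$ of the dyadic intervals of length $2^{-ld}$.

*Blocks.* Write $n$ as a sum of distinct powers of two, and split the sample into *batches* of these sizes. Sort each batch by $M(Z_i)$, breaking ties by index. Cut it into consecutive *runs* of $k+1$ observations, discarding any remainder.

The first $k$ observations of a run form a *block* $B$. The last is its *separator*, whose $Z$ value we call $Z_B^*$. The total number of blocks $N$ satisfies $N\sim n/(k+1)$, and $n\le CN$ whenever $N\ge1$.

*Residuals.* Write $h(Z_B)\in\mathbb R^k$ for the vector $(h(Z_i))_{i\in B}$, and similarly for $X$ and $Y$. Let $\Pi_B$ be the orthogonal projection onto the complement of $\{p(Z_B):\deg p\le d\}$, and put
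$$H_B=\Pi_B/\operatorname{tr}\Pi_B .$$
Since $k-D\le\operatorname{tr}\Pi_B\le k$, the matrix $H_B$ is positive semidefinite, with trace one and operator norm at most one.

*The statistic.* On each of $\mathcal X,\mathcal Y,\mathcal Z$, fix a countable generating $\pi$-system containing the whole space. Let $(u_t,v_t,\chi_t)_{t\ge1}$ run through all triples of indicators of their members. Define elements of $\ell^2$ by
$$\xi_B=\Big(2^{-t/2}\chi_t(Z_B^*)\,u_t(X_B)^{\mathsf T}H_B\,v_t(Y_B)\Big)_{t\ge1},\qquad S_n=\frac1{\sqrt N}\sum_B\xi_B ,$$
with $S_n=0$ if $N=0$. Note that $\|\xi_B\|\le k$. The population counterpart is
$$\tau(Q)=\Big(2^{-t/2}\,\mathbb E_Q\big[\chi_t(Z)\operatorname{Cov}(u_t(X),v_t(Y)\mid Z)\big]\Big)_{t\ge1}.$$
By the $\pi$–$\lambda$ theorem, $\tau(Q)=0$ if and only if $Q$ is a null.

*Calibration.* Let $S_n^*=N^{-1/2}\sum_BG_B\xi_B$, with independent standard normal multipliers $G_B$. Put $h_c(s)=\Phi(c-\|s\|^2)$, where $\Phi$ is the standard normal distribution function. The test of Theorem 1.2 is
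$$\psi_n=1-h_{\hat c_n}(S_n),\qquad\text{where }\ \mathbb E[h_{\hat c_n}(S_n^*)\mid\text{data}]=1-\alpha. \tag{2.1}$$
In words, we add normal noise to $\|S_n\|^2$ and compare the sum with its wild bootstrap quantile. The noise serves only to handle degenerate limits.

If $\mathbb E\|\Gamma\|^2\le k^2$, then $c\mapsto\mathbb Eh_c(\Gamma)$ increases continuously and strictly from $0$ to $1$. By Markov's inequality, it reaches any $p\in(0,1)$ inside a compact interval depending only on $p$ and $k$. In particular, $\hat c_n$ is bounded by a deterministic constant.

Let $\operatorname{osc}_Bh$ be the maximum minus the minimum of $h$ over the $Z$ values in the run containing $B$.

**Lemma 2.1.** *Let $h$ and $\chi$ be bounded Borel functions on $\mathcal Z$. For any law of $Z$, almost surely*
$$\frac1N\sum_B\operatorname{osc}_Bh\to0,\qquad \frac1N\sum_B\chi(Z_B^*)\sum_{i\in B}(H_B)_{ii}\,h(Z_i)\to\mathbb E[\chi(Z)h(Z)].$$

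*Proof.* Choose $h'$ constant on the cubes of some $\mathcal D_l$, with $\mathbb E|h-h'|(Z)\le\eta$. In each batch, fewer than $2^{ld}$ runs meet more than one of these cubes. Hence
$$\sum_B\operatorname{osc}_Bh\le2\sum_{i\le n}|h-h'|(Z_i)+2\|h'\|_\infty2^{ld}(1+\log_2n).$$
The first claim follows from the strong law, since $\eta$ is arbitrary.

The diagonal of $H_B$ is a probability vector. So each summand in the second claim differs from the average of $\chi h$ over its run by at most a constant times $\operatorname{osc}_B\chi+\operatorname{osc}_Bh$. Only $O(\log n)$ observations lie outside the runs, and the strong law applies again. ∎

**Lemma 2.2.** *Under any law $Q$, we have $S_n/\sqrt N\to\tau(Q)$ in probability, and almost surely along powers of two.*

*Proof.* Let $f_t$ and $g_t$ be the conditional means of $u_t(X)$ and $v_t(Y)$ given $Z$, and let $c_t$ be their conditional covariance. Given $Z_{1:n}$, the $\xi_B$ are independent, and coordinate $t$ of $\mathbb E[\xi_B\mid Z_{1:n}]$ is
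$$2^{-t/2}\chi_t(Z_B^*)\Big[f_t(Z_B)^{\mathsf T}H_B\,g_t(Z_B)+\sum_{i\in B}(H_B)_{ii}\,c_t(Z_i)\Big]. \tag{2.2}$$
Since $H_B$ annihilates constants,
$$|f_t(Z_B)^{\mathsf T}H_B\,g_t(Z_B)|\le k\operatorname{osc}_Bg_t. \tag{2.3}$$
Lemma 2.1 and dominated convergence in $t$ give $N^{-1}\sum_B\mathbb E[\xi_B\mid Z_{1:n}]\to\tau(Q)$ almost surely. The centred average has second moment at most $k^2/N$, which is summable along powers of two. ∎

## 3 The bias along an affine family

We first reduce to the unit interval. Let $F^{-1}$ be the quantile function of $M(Z)$, and let $q=M^{-1}\circ F^{-1}$, which is defined almost everywhere on $(0,1)$. We may take $Z_i=q(U_i)$ for independent uniform $U_i$, with $(X_i,Y_i)$ then drawn given $Z_i$. We may also sort by $U_i$. This changes only the rule for breaking ties, and every rule that ignores $(X_i,Y_i)$ gives the sorted sample the same law.

Each dyadic cube $K$ corresponds to an interval $J_K\subseteq(0,1)$, the preimage under $F^{-1}$ of its dyadic interval. It has length $P_Z(K)$, and $q\in K$ almost everywhere on it. The intervals of the $2^d$ children of $K$ partition $J_K$.

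The *gap* $I_B$ of a block is the open interval between the $U$ values of its separator and of the previous separator in its batch. For the first block, the left endpoint is $0$.

Let $\mathcal S$ be the $\sigma$-algebra generated by the $U$ values of all separators. By the Markov property of order statistics, the blocks are independent given $\mathcal S$. The $U$ values of $B$, listed in random order, are conditionally i.i.d. uniform on $I_B$.

**Proposition 3.1.** *Let $f,\chi:\mathcal Z\to[-1,1]$ and $g:\mathbb R^r\to[-1,1]$ be Borel, and let $Z$ have any law. For a batch of size $2^j$, put*
$$L_j(\theta)=\sum_B\chi(Z_B^*)\,\mathbb E\big[f(Z_B)^{\mathsf T}H_B\,g(\theta Z_B)\mid\mathcal S\big].$$
*Then*
$$\sum_{j\ge0}2^{-j}\int_{\Theta_R}\mathbb E\,L_j(\theta)^2\,d\theta\le C .$$

Each $L_j$ is a sum of order $2^j$ bounded terms. The proposition says that these terms cancel as well as independent random signs would, and slightly better, since the bound is summable in $j$.

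To prove it, fix a batch and condition on $\mathcal S$. Put $w=\chi(Z_B^*)H_Bf(Z_B)$, so that $|w_i|\le\sqrt k$. With the block listed in random order, define a signed measure $\sigma_B$ on $\mathcal Z$ by
$$\int h\,d\sigma_B=\mathbb E\Big[\sum_{i=1}^kw_ih(Z_i)\,\Big|\,\mathcal S\Big]=\frac1{|I_B|}\int_{I_B}h(q(u))\,a_B(u)\,du .$$
Here $a_B(u)=k\,\mathbb E[w_1\mid\mathcal S,U_1=u]$, so $|a_B|\le k^{3/2}$. By the definition of $H_B$, the measure $\sigma_B$ annihilates polynomials of degree at most $d$.

The measure $\sigma=\sum_B\sigma_B$ does not depend on $g$ or $\theta$, and
$$L_j(\theta)=\int g(Az+b)\,d\sigma(z). \tag{3.1}$$
We will control $\sigma$ through the numbers
$$s_K=\max_B\frac{|I_B\cap J_K|}{|I_B|}\in[0,1],$$
taking $s_K=0$ if there are no blocks. The next lemma shows that, against a smooth function, all the blocks inside a cube together contribute only a constant.

**Lemma 3.2.** *Let $K\in\mathcal D_l$ and $h\in C^{d+1}(\mathbb R^d)$. Suppose that $|h|\le\Lambda$, and that all partial derivatives of order $d+1$ are bounded by $\Lambda2^{l(d+1)}$. Then $|\int_Kh\,d\sigma|\le C\Lambda s_K$.*

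*Proof.* At most two gaps meet $J_K$ without being contained in it, and each contributes at most $k^{3/2}\Lambda s_K$. If any gap is contained in $J_K$, then $s_K=1$. It therefore suffices to bound the total contribution of the contained gaps by $C\Lambda$.

Let $I_B\subseteq J_K$. If $I_B\subseteq J_{K'}$ for arbitrarily small cubes $K'$, then $q$ is almost everywhere constant on $I_B$, and $\sigma_B=0$. Otherwise, let $K'\subseteq K$ be the smallest cube with $I_B\subseteq J_{K'}$, say $K'\in\mathcal D_{l+m}$. Subtracting the degree-$d$ Taylor polynomial of $h$ at a point of $K'$ gives
$$\Big|\int h\,d\sigma_B\Big|\le C\Lambda2^{-m(d+1)} .$$

By minimality, $I_B$ contains one of the at most $2^d-1$ points that divide $J_{K'}$ into the intervals of its children. The gaps are disjoint, so each $K'$ arises from at most $2^d-1$ of them. There are $2^{md}$ cubes of $\mathcal D_{l+m}$ inside $K$. The total is thus at most $C\Lambda\sum_{m\ge0}2^{-m}$. ∎

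Write $\hat\sigma(\eta)=\int e^{-2\pi i\eta\cdot z}\,d\sigma(z)$. Let $V_j(\lambda)$ be the average of $|\hat\sigma|^2$ over the ball $\{|\eta|\le\lambda\}$.

**Lemma 3.3.** *For $\lambda>0$ and $l=\max\{0,\lceil\log_2\lambda\rceil\}$, we have $V_j(\lambda)\le C\sum_{K\in\mathcal D_l}s_K^2$.*

*Proof.* For $\lambda\le1$, apply Lemma 3.2 with $K=\mathcal Z$ to the real and imaginary parts of $e^{-2\pi i\eta\cdot z}$. For $\lambda>1$ we have $V_j(\lambda)\le2^dV_j(2^l)$, so we may assume $\lambda=2^l$.

Fix a smooth probability density $\varphi$ supported in the ball of radius $1/8$. Then $|\hat\varphi|\ge\cos(\pi/4)$ on the unit ball, and Plancherel's theorem gives
$$V_j(\lambda)\le C\lambda^{-d}\int|\hat\sigma(\eta)|^2|\hat\varphi(\eta/\lambda)|^2\,d\eta=C\lambda^d\int\Big|\int\varphi(\lambda(x-z))\,d\sigma(z)\Big|^2dx .$$
By Lemma 3.2, the inner integral is at most $C\sum s_K$ in absolute value, where the sum is over the $K\in\mathcal D_l$ within distance $1/\lambda$ of $x$. This sum has at most $C$ terms. Each $K$ appears in it for a set of $x$ of volume at most $3^d\lambda^{-d}$. The claim follows from Cauchy–Schwarz. ∎

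**Lemma 3.4.** *Let $s_{K,j}$ denote $s_K$ for a batch of size $2^j$. For every dyadic cube $K$,*
$$\sum_{j\ge0}2^{-j}\,\mathbb E\,s_{K,j}^2\le56\,P_Z(K).$$

*Proof.* Put $p=P_Z(K)$. If $p=0$, then $s_{K,j}=0$, so assume $p>0$.

If $s_{K,j}>t$ for some $t\in(0,1)$, then a gap of length less than $p/t$ meets $J_K$. Its $k\ge3$ sample points all lie within $p/t$ of $J_K$, hence in a fixed interval of length at most $3p/t$. By a union bound over triples, this has probability at most $(x/t)^3$, where $x=3\cdot2^jp$. Therefore
$$\mathbb E\,s_{K,j}^2\le\int_0^\infty2t\min\{1,(x/t)^3\}\,dt=3x^2=27\cdot4^jp^2 .$$
The terms with $2^j\le1/p$ thus sum to at most $54p$. Since $s_{K,j}\le1$, the others sum to at most $2p$. ∎

*Proof of Proposition 3.1.* For $\theta\in\Theta_R$, only the values of $g$ on the ball of radius $R(1+\sqrt d)$ matter. Set $g=0$ elsewhere, so that $\|g\|_{L^2}^2\le C$.

For fixed $A$, the function $b\mapsto L_j(A,b)$ in (3.1) is bounded and compactly supported. Its Fourier transform is $\hat g(\zeta)\hat\sigma(-A^{\mathsf T}\zeta)$. Since $\sigma$ is real,
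$$\int_{\mathbb R^r}L_j(A,b)^2\,db=\int_{\mathbb R^r}|\hat g(\zeta)|^2\,|\hat\sigma(A^{\mathsf T}\zeta)|^2\,d\zeta .$$

Now fix $\zeta\ne0$ and integrate over $A$. Left multiplication by an orthogonal matrix preserves both Lebesgue measure and $\|A\|_F$. We may therefore suppose that $\zeta$ lies along the first axis, so that $A^{\mathsf T}\zeta$ is $|\zeta|$ times the first row of $A$. Integrating out the other rows gives
$$\int_{\|A\|_F\le R}|\hat\sigma(A^{\mathsf T}\zeta)|^2\,dA\le C\,V_j(R|\zeta|).$$

For every $\lambda>0$, Lemmas 3.3 and 3.4 give
$$\sum_j2^{-j}\,\mathbb E\,V_j(\lambda)\le C\sum_{K\in\mathcal D_l}P_Z(K)=C .$$
By Tonelli's theorem, the sum in the proposition is at most $C\int|\hat g|^2\le C$. ∎

## 4 Proofs of the main theorems

Fix an affine family. Let $L_{j,t}$ be the quantity in Proposition 3.1 for
$$f=f_t=\mathbb E[u_t(X)\mid Z=\cdot\,],\qquad\chi=\chi_t,\qquad g=g_t=\textstyle\int v_t(y)\,\kappa(dy\mid\cdot\,).$$
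These functions do not depend on $\theta$. Put
$$e_j(\theta)=2^{-j}\sum_t2^{-t}\,\mathbb E\,L_{j,t}(\theta)^2,\qquad e(\theta)=\sum_je_j(\theta).$$
Proposition 3.1 gives
$$\int_{\Theta_R}e(\theta)\,d\theta\le C. \tag{4.1}$$
Call $\theta$ *regular* if $e(\theta)<\infty$. As $R$ is arbitrary, almost every $\theta$ is regular.

Under $P_\theta$, let $m_B=\mathbb E[\xi_B\mid\mathcal S]$ and $\mu_n=N^{-1/2}\sum_Bm_B$. The conditional covariances in (2.2) vanish. So the $m_B$ in a batch of size $2^j$ sum to $(2^{-t/2}L_{j,t}(\theta))_t$. Minkowski's inequality over the batches gives
$$(\mathbb E\|\mu_n\|^2)^{1/2}\le C\sum_{j:\,2^j\le n}(2^j/n)^{1/2}e_j(\theta)^{1/2}.$$
It follows that $\mathbb E\|\mu_n\|^2\le Ce(\theta)$ for all $n$, and that
$$\mathbb E\|\mu_n\|^2\to0\quad\text{for regular }\theta. \tag{4.2}$$
Since the blocks are independent given $\mathcal S$, we also have
$$\sup_n\mathbb E\|S_n\|^2\le k^2+Ce(\theta). \tag{4.3}$$

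*Proof of Theorem 1.3.* For (i), use (4.1) and Markov's inequality to choose $\Lambda$, independent of the family, such that $\operatorname{Leb}\{\theta\in\Theta_R:e(\theta)>\Lambda\}\le\delta$. Reject when $\|S_n\|^2>(k^2+C\Lambda)/\alpha$, with $C$ as in (4.3). Whenever $e(\theta)\le\Lambda$, this test has level $\alpha$ at every $n$. It is consistent by Lemma 2.2.

For (ii), let $j=\lfloor\log_2n\rfloor$, and reject when the first $2^j$ observations give $\|S_{2^j}\|>j$. At regular $\theta$, (4.3) bounds the rejection probability by $(k^2+Ce(\theta))/j^2$, so the Borel–Cantelli lemma applies. Under an alternative, Lemma 2.2 shows that $\|S_{2^j}\|$ almost surely grows like $2^{j/2}$. ∎

*Proof of Theorem 1.2.* We use the test (2.1). Since $\hat c_n$ is bounded, its power tends to one whenever $\|S_n\|\to\infty$ in probability. Lemma 2.2 thus proves (i). Now fix a regular $\theta$.

*Local power.* The laws $Q_n$ and $P_\theta$ have the same $Z$ marginal and the same conditional means. The conditional covariances under $Q_n$ are $\delta_n$ times those under $Q$. By (2.2) and Lemma 2.1, under $Q_n$ we have
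$$S_n=\big(S_n-\mathbb E_{Q_n}[S_n\mid Z_{1:n}]\big)+\mathbb E_{P_\theta}[S_n\mid Z_{1:n}]+\delta_n\sqrt N\,\big(\tau(Q)+o_P(1)\big).$$
The first term has second moment at most $k^2$. The second has bounded second moment, by (4.3) and Jensen's inequality. The only null with the given marginals is $P_\theta$, so $\tau(Q)\ne0$. Hence $\|S_n\|\to\infty$ in probability, which proves (iii).

*Gaussian approximation.* Work under $P_\theta$, and put
$$\Sigma_n=\frac1N\sum_B\operatorname{Cov}(\xi_B\mid\mathcal S),\qquad\hat\Sigma_n=\frac1N\sum_B\xi_B\otimes\xi_B .$$
Given $\mathcal S$, let $\Gamma_n$ be centred Gaussian with covariance $\Sigma_n$. Define
$$F_n(c)=\mathbb E[h_c(\Gamma_n)\mid\mathcal S],\qquad\hat F_n(c)=\mathbb E[h_c(S_n^*)\mid\text{data}].$$

Below, $c$ ranges over a fixed compact interval, on which the constants may depend. The first three Fréchet derivatives of $h_c$ are then uniformly bounded.

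Replace the conditionally independent terms $N^{-1/2}(\xi_B-m_B)$, one at a time, by Gaussians with the same covariances. By Taylor's theorem, each replacement changes the conditional expectation of $h_c$ by at most $CN^{-3/2}$. Therefore
$$\sup_c\big|\mathbb E[h_c(S_n)\mid\mathcal S]-F_n(c)\big|\le C\big(N^{-1/2}+\|\mu_n\|\big). \tag{4.4}$$
The right side tends to zero in mean, by (4.2).

*The bootstrap.* We have $\mathbb E[\hat\Sigma_n\mid\mathcal S]-\Sigma_n=N^{-1}\sum_Bm_B\otimes m_B$, whose trace norm is $N^{-1}\sum_B\|m_B\|^2$. This tends to zero in mean, by (2.3), Lemma 2.1 applied to each $z\mapsto g_t(\theta z)$, and dominated convergence.

The difference $\hat\Sigma_n-\mathbb E[\hat\Sigma_n\mid\mathcal S]$ is an average of bounded, centred, conditionally independent terms. Its trace and its Hilbert–Schmidt norm are both $O_P(N^{-1/2})$.

The Hessian of $h_c$ at $s$ has the form $a_1(s)\,\mathrm{Id}+a_2(s)\,s\otimes s$, with $|a_1(s)|$ and $|a_2(s)|\,\|s\|^2$ bounded. Given the data, $S_n^*$ is Gaussian with covariance $\hat\Sigma_n$. Interpolating between the two covariances and integrating by parts gives
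$$\sup_c|\hat F_n(c)-F_n(c)|\le C\big(|\operatorname{tr}(\hat\Sigma_n-\Sigma_n)|+\|\hat\Sigma_n-\Sigma_n\|_{\mathrm{HS}}\big)=o_P(1). \tag{4.5}$$

*Level.* Fix $0<\eta<\min\{\alpha,1-\alpha\}$, and define $c_n^\pm$ by $F_n(c_n^\pm)=1-\alpha\pm\eta$. These values are $\mathcal S$-measurable and lie in a fixed compact interval.

By (4.5), $c_n^-<\hat c_n<c_n^+$ with probability tending to one. By (4.4), $\mathbb E\,h_{c_n^\pm}(S_n)\to1-\alpha\pm\eta$. Since $h_c$ increases with $c$, every limit point of $P_\theta^n\psi_n$ lies within $\eta$ of $\alpha$. Letting $\eta\to0$ proves (ii). ∎

## 5 Limits of genericity

We prove Theorem 1.6 by adapting the diagonal argument of Sutherland (2026). For functions $f,g$ bounded by $1/2$ and a constant $|c|\le1/4$, let $P[f,g,c]$ have density
$$(1+xf(z))(1+yg(z))+cxy$$
with respect to the uniform law on $\{-1,1\}^2\times[0,1)$. This law is a null exactly when $c=0$. We use two facts.

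(a) Changing $f$ and $g$ by at most $\eta$ in supremum norm changes $P[f,g,0]^n\psi_n$ by at most $n\eta$. This follows from subadditivity of total variation.

(b) If uniformly bounded densities converge weak-$*$, then for each fixed $n$ the rejection probabilities of any test converge (Sutherland, 2026, Lemma 4.2). To apply that lemma here, identify the two signs with the two halves of $[0,1]$.

*Proof of Theorem 1.6.* In both parts we build continuous functions $f=\lim f_j$ and $g=\lim g_j$, and take the family $P_\theta=P[f,g(\theta\,\cdot),0]$.

Start from $f_0=g_0=0$. At stage $j$, choose a sample size $n_j>n_{j-1}$, and add a cosine of amplitude $\epsilon_j$ to each function. The amplitudes are
$$\epsilon_1=\tfrac14,\qquad\epsilon_{j+1}=\min\{\epsilon_j/2,\ 2^{-j-1}/n_j\}.$$
Then $|f|,|g|\le1/2$. By (a), all the stages after $j$ together change the rejection probability at sample size $n_j$ by at most $2^{-j}$.

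*Part (i).* We keep $g_j=f_j$, a trigonometric polynomial of period one. For $b,\phi\in[0,1]$ and integers $m\ge1$, put
$$P_{m,b,\phi}=P\big[f_{j-1}+\epsilon_j\cos(2\pi m\,\cdot),\ \ f_{j-1}(\cdot+b)+\epsilon_j\cos(2\pi(m\cdot{}+\phi)),\ \ 0\big].$$
As $m\to\infty$, the Riemann–Lebesgue lemma shows that these densities converge weak-$*$ to the density of
$$Q_{b,\phi}=P\big[f_{j-1},\ f_{j-1}(\cdot+b),\ \tfrac12\epsilon_j^2\cos2\pi\phi\big].$$
This law is an alternative for almost every $\phi$. By consistency and bounded convergence, we can choose $n_j$ so that $T(b,\phi)=Q_{b,\phi}^{n_j}\psi_{n_j}$ satisfies $\iint T\,db\,d\phi>1-2^{-j}$.

By (b), the functions $T_m(b,\phi)=P_{m,b,\phi}^{n_j}\psi_{n_j}$ converge pointwise to $T$. By (a), they are Lipschitz with a common constant, so the convergence is uniform.

The function $T$ is continuous and has period one in each argument. Approximating it by trigonometric polynomials shows that $\int_0^1T(b,mb)\,db\to\iint T$. Hence some $m$ has $\int_0^1T_m(b,mb)\,db>1-2^{-j}$. Set $f_j=f_{j-1}+\epsilon_j\cos(2\pi m\,\cdot)$, so that $P[f_j,f_j(\cdot+b),0]=P_{m,b,mb}$.

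The final family satisfies
$$\int_0^1\big(1-P_{(1,b)}^{n_j}\psi_{n_j}\big)\,db\le2^{1-j}.$$
These bounds are summable, so $P_{(1,b)}^{n_j}\psi_{n_j}\to1$ for almost every $b\in[0,1]$. Periodicity extends this to almost every real $b$.

*Part (ii).* Let $\theta_1,\theta_2,\dots$ list every rational pair $(A,b)$ with $A\ne0$, each infinitely often. At stage $j$, put
$$f_j(z)=f_{j-1}(z)+\epsilon_j\cos(2\pi m\,\theta_jz),\qquad g_j(y)=g_{j-1}(y)+\epsilon_j\cos(2\pi my).$$
As $m\to\infty$, the law $P[f_j,g_j(\theta_j\cdot),0]$ converges weak-$*$ to the alternative $P[f_{j-1},g_{j-1}(\theta_j\cdot),\epsilon_j^2/2]$. Choose $n_j$ by consistency, and then $m$ by (b), so that the rejection probability exceeds $1-2^{-j}$.

In the final family, $\limsup_nP_\theta^n\psi_n=1$ at every listed $\theta$. Since $g$ is uniformly continuous, (a) shows that each map $\theta\mapsto P_\theta^n\psi_n$ is continuous. The set where the limit superior equals one is
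$$\bigcap_{l,m\ge1}\ \bigcup_{n\ge m}\{\theta:P_\theta^n\psi_n>1-1/l\},$$
which is therefore a dense $G_\delta$. ∎

## Appendix A. Causal discovery

*Proof of Corollary 1.4.* For every directed acyclic graph and every vertex $i$, apply the test of Theorem 1.3(ii) to the local Markov statement at $i$. That is, take $Y=W_i$, let $Z$ be its parents, and let $X$ be its other non-descendants. Skip the statement if there are no other non-descendants, and take $Z\equiv0$ if there are no parents.

Let $\hat G_n$ be a graph with the fewest edges among those with no rejected statement. One exists, because a complete graph has no statements to test.

Consider vertex $i$ of the true graph $G$. The law of its non-descendants does not involve $\theta_i$. With the other parameters fixed, the law of $(X,Y,Z)$ therefore runs through an affine family as $\theta_i$ varies. If $i$ has no parents, this family is constant, so its single member is covered by Theorem 1.3(ii). By Fubini's theorem, for almost every $\theta$, almost surely no statement of $G$ is rejected for large $n$.

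The local and global Markov properties are equivalent for directed acyclic graphs (Lauritzen et al., 1990). So any graph to which $P_\theta$ is not Markov has a false local statement, and that statement is almost surely rejected for all large $n$.

Eventually, then, $P_\theta$ is Markov to $\hat G_n$, and $\hat G_n$ has no more edges than $G$. When $P_\theta$ is faithful to $G$, every such graph is Markov equivalent to $G$ (Raskutti and Uhler, 2018). ∎

## Appendix B. The partially linear model

*Proof of Corollary 1.5.* Choose $k$ so that $(k+1)/(k-D)\le1+\gamma$. Put
$$E_n=\sum_BX_B^{\mathsf T}H_BX_B,\qquad\hat\beta_n=E_n^{-1}\sum_BX_B^{\mathsf T}H_BY_B ,$$
with $\hat\beta_n=0$ if $E_n=0$. The proof of Lemma 2.2, applied to the pair $(X,X)$, gives $E_n/N\to\nu$ in probability. When $E_n>0$,
$$E_n(\hat\beta_n-\beta)=\sum_BX_B^{\mathsf T}H_B\,g(\theta Z_B)+\sum_BX_B^{\mathsf T}H_B\,\varepsilon_B. \tag{B.1}$$

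For the first sum, apply Proposition 3.1 with $f=\mathbb E[X\mid Z=\cdot\,]$ and $\chi=1$, after rescaling $f$ and $g$. As in (4.2), the conditional mean of this sum given $\mathcal S$ is $o_P(\sqrt N)$ for almost every $\theta$. Its conditional variance is at most a constant times $\sum_B\mathbb E[(\operatorname{osc}_Bg(\theta\,\cdot))^2\mid\mathcal S]$. This has expectation $o(N)$, by Lemma 2.1. The first sum is therefore $o_P(\sqrt N)$.

Given all the $(X_i,Z_i)$, the second sum is a linear combination of i.i.d. errors with bounded weights. Since $H_B^2=H_B/\operatorname{tr}\Pi_B$, the sum of the squared weights satisfies
$$\frac{E_n}k\le\Omega_n:=\sum_B\|H_BX_B\|^2\le\frac{E_n}{k-D}.$$
In particular, $\Omega_n$ is of order $N$. By the Lindeberg–Feller theorem, the second sum divided by $\omega\sqrt{\Omega_n}$ converges in law to $N(0,1)$.

Taking $s_n=\omega\sqrt{\Omega_n}/E_n$ in (B.1) gives the normal limit. Finally,
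$$ns_n^2\le\frac{n\,\omega^2}{(k-D)E_n}=\frac{k+1}{k-D}\cdot\frac{\omega^2}\nu+o_P(1).\qquad∎$$

## References

Besserve, M., Shajarisales, N., Schölkopf, B. and Janzing, D. (2018). Group invariance principles for causal generative models. *AISTATS*.

Boeken, P., Skapinakis, E., Genin, K. and Mooij, J. M. (2026). Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946.

Brown, L. D., Levine, M. and Wang, L. (2016). A semiparametric multivariate partially linear model: a difference approach. *J. Statist. Plann. Inference* 178.

Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: "model-X" knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80.

Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. *Econometrica* 60.

Chen, D., Hore, R. and Barber, R. F. (2026). Local permutation tests for conditional independence: an adaptive binning perspective. arXiv:2607.20751.

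Datta, A. and Stein, M. L. (2025). Infill consistent estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Györfi, L. and Walk, H. (2012). Strongly consistent nonparametric tests of conditional independence. *Statist. Probab. Lett.* 82.

Hore, R., Soloff, J. A., Barber, R. F. and Samworth, R. J. (2025). Testing conditional independence under isotonicity. arXiv:2501.06133.

Janzing, D. and Schölkopf, B. (2010). Causal inference using the algorithmic Markov condition. *IEEE Trans. Inform. Theory* 56.

Kim, I., Neykov, M., Balakrishnan, S. and Wasserman, L. (2022). Local permutation tests for conditional independence. *Ann. Statist.* 50.

Lauritzen, S. L., Dawid, A. P., Larsen, B. N. and Leimer, H.-G. (1990). Independence properties of directed Markov fields. *Networks* 20.

Linero, A. R. (2021). In nonparametric and high-dimensional models, Bayesian ignorability is an informative prior. arXiv:2111.05137.

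Mattila, P. (2015). *Fourier Analysis and Hausdorff Dimension*. Cambridge University Press.

Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. *UAI*.

Neykov, M., Balakrishnan, S. and Wasserman, L. (2021). Minimax optimal conditional independence testing. *Ann. Statist.* 49.

Raskutti, G. and Uhler, C. (2018). Learning directed acyclic graph models based on sparsest permutations. *Stat* 7.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* 18.

Ritov, Y., Bickel, P. J., Gamst, A. C. and Kleijn, B. J. K. (2014). The Bayesian analysis of complex, high-dimensional models: can it be CODA? *Statist. Sci.* 29.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* 16.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3.

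Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48.

Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *J. ACM* 51.

Spirtes, P., Glymour, C. and Scheines, R. (2000). *Causation, Prediction, and Search*, 2nd ed. MIT Press.

Sutherland, D. J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.

Yatchew, A. (1997). An elementary estimator of the partial linear model. *Econom. Lett.* 57.

Zhang, K., Peters, J., Janzing, D. and Schölkopf, B. (2011). Kernel-based conditional independence test and application in causal discovery. *UAI*.
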